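# A cube-root law for the maximum Lyapunov exponent of the heterogeneous Peyrard-Bishop-Dauxois DNA model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the maximum Lyapunov exponent of the Peyrard-Bishop-Dauxois model for arbitrary sequences in thermal equilibrium, at low temperature and small stacking constant $K$. While base pair openings are isolated, the mean exponent is at most $K^{1/3}$, up to logarithms. Typical states attain the power $1/3$ over a diverging number of Lyapunov times once the sum of the Arrhenius factors of the base pairs exceeds $K^{-1/3}$. This threshold is sharp. The lower bound extends to infinite time if the deviation vector receives random perturbations, which may be smaller than every power of $K$. We obtain explicit onset temperatures for a regime in which chains containing AT pairs are more chaotic than GC chains, and for a regime in which the power does not depend on the composition.

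## I. Introduction

The Peyrard-Bishop-Dauxois (PBD) model [1] represents DNA by a chain of Morse oscillators joined by an anharmonic stacking interaction. With separate parameters for adenine-thymine (AT) and guanine-cytosine (GC) pairs [2], it is a standard description of melting and of thermal openings.

Its chaotic properties are known mostly from simulations. Barré and Dauxois [3] estimated the maximum Lyapunov exponent (mLE) of a homogeneous chain with harmonic stacking, using a Gaussian approximation for the curvature. Hillebrand, Kalosakas, Schwellnus and Skokos [4] (see also [5]) computed the mLE of heterogeneous chains of 100 base pairs. They found that AT-rich chains are more chaotic at low energies, that the composition hardly matters at intermediate energies, and that GC-rich chains are slightly more chaotic near melting. We know of no rigorous result on this dependence. General bounds such as those of [6] involve the on-site curvature and do not become small with the coupling.

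Stacking is weak in the PBD model: the ratio $K(1+\rho)/2Da^2$ of the stacking and Morse stiffnesses is 0.043 for AT and 0.011 for GC. For weakly coupled oscillators one expects an mLE of order $K^{1/2}$, the frequency of a nonlinear resonance [7,8]. We show that the plateau of the Morse potential changes this power to $1/3$.

The mechanism is as follows. A nearly dissociated pair has a small frequency $\omega$, and the derivative of its period with respect to energy is of order $\omega^{-3}$. Each time it closes, it gains an energy of order $K$ that depends on the phases of its neighbors. It is therefore unstable when $\omega\lesssim K^{1/3}$. For a single driven oscillator this is the familiar picture of the Kepler and Morse maps [9,10], and homoclinic chaos is known in that setting [11]. The idea that a few particles near a separatrix can control the mLE appears, for a mean-field model, in [12]. Here we prove that the mechanism operates for typical states of the full autonomous chain, and that no other mechanism is faster.

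Section II presents the model and the basic estimates. Section III states and proves the results, and Sect. IV discusses their scope.

## II. DNA model and analytical techniques

### A. Model and Lyapunov exponents

In fixed units with unit mass, the Hamiltonian is

$$H=\sum_{i=1}^n e_i+K\sum_{i=0}^nU(y_i,y_{i+1}),\qquad e_i=\tfrac12p_i^2+V_i(y_i),\tag{1}$$

$$V_i(y)=D_i(1-e^{-a_iy})^2,\qquad U(y,y')=\tfrac12\big(1+\rho e^{-b(y+y')}\big)(y-y')^2 .$$

We keep the values of [2,4]: $D_{AT}=0.05$ eV, $a_{AT}=4.2$ Å$^{-1}$, $D_{GC}=0.075$ eV, $a_{GC}=6.9$ Å$^{-1}$, $\rho=2$ and $b=0.35$ Å$^{-1}$. We let $K\to0$ and write $L=\ln(1/K)$.

The ends are clamped, $y_0=y_{n+1}=0$, so that the canonical measure $\mu\propto e^{-\beta H}$, $\beta=1/k_BT$, is normalizable. It is invariant under the flow $\Phi^t$, and brackets denote its averages.

For a deviation vector $w(t)=D\Phi^tw(0)$, put

$$\chi(t)=\frac1t\ln\frac{\|w(t)\|}{\|w(0)\|},\qquad \Lambda(t)=\frac1t\ln\|D\Phi^t\|.\tag{2}$$

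Then $\Lambda\ge\chi$, and $\Lambda\ge0$ because the flow is symplectic. The mLE is $\chi_1=\Lambda(\infty)$, which exists almost surely by the subadditive ergodic theorem. As in [4], the coordinates of $w(0)$ are drawn independently and uniformly from $[-1,1]$.

Throughout we assume, for some fixed $\nu\ge1$, that

$$n\le K^{-\nu},\qquad K^\nu\le e^{-\beta D_i}\le K\quad\text{for all }i.\tag{3}$$

Thus $\beta\asymp L$. This is the natural scale, since a dissociated pair gains an entropy of order $L$. The sequence is arbitrary and enters through

$$\mathcal N=\sum_ie^{-\beta D_i},\qquad \mathcal N_2=\sum_ie^{-2\beta D_i}.\tag{4}$$

We fix a sufficiently small $\eta>0$ and then take $K$ small. Positive constants $c,C$ may depend on $\nu$ and $\eta$, but not on $K$, $T$, $n$ or the sequence.

### B. Equilibrium estimates

Let $\gamma=1/(20\nu)$. A site is *hot* if $e_i>(1-\gamma)D_i$, and *cold* otherwise. Define

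$$\mathcal H_i=e_i+K\sum_{j=i\pm1}U(y_i,y_j),\qquad \mathcal H^*=\max_i\mathcal H_i,\qquad \pi_i=K^{-3/5}e^{-\beta D_i}\le K^{2/5}.$$

**Lemma 1.**

(i) $\mu(i\text{ hot})\le\pi_i$, and $\mu(i\text{ and }j\text{ hot})\le\pi_i\pi_j$ for $i\neq j$.

(ii) There is a constant $C_0$ with $\mu(\mathcal H^*>C_0)\le K$ and $\langle(\mathcal H^*-C_0)_+\rangle\le K$.

(iii) Given the other coordinates, with $|y_{i\pm2}|\le C$, the partition function of the sites $i-1,i,i+1$ is of exact order $\beta^{-3}$.

*Proof.* We use a Peierls argument. Let $I$ be a set of sites whose outer neighbors have bounded displacements. Restricting every site of $I$ to $e_i\le1/\beta$ shows that its conditional partition function is at least $(c/\beta)^{|I|}$.

At a hot site, $e^{-\beta e_i}\le Ce^{-\beta(1-\gamma)D_i}e^{-p_i^2/2}$. Use $U\ge(y-y')^2/2$ and integrate each $y_i$ against the bond on its left, proceeding from right to left. Each hot site then contributes at most $CK^{-1/2}e^{-\beta(1-\gamma)D_i}=o(\pi_i/\beta)$. So the conditional probability that all of $I$ is hot is at most $\prod_{i\in I}o(\pi_i)$.

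For (i), sum over the unions $I$ of maximal hot runs through the given sites. At most $(k+1)^3$ of these have $k$ additional sites.

For (ii), let $I$ consist of $i$ and the maximal hot runs adjacent to it. The same integration gives $\langle e^{\beta\mathcal H_i/2}\rangle\le C\beta K^{-1/2}$. A union bound and (3) give (ii).

For (iii), split according to which of the three sites are hot, and note that a cold site contributes at most $C/\beta$. ∎

Set $\ell=\lceil K^{-0.35}\rceil$. Let $\mathcal R$ be the set of states with $\mathcal H^*\le C_0$ in which any two hot sites are more than $2\ell$ apart. By Lemma 1,

$$\mu(\mathcal R^c)\le K+4\ell\sum_i\pi_i^2\le CK^{0.45}\qquad\text{if }\mathcal N_2\le K^2.\tag{5}$$

### C. Variational equations and cold base pairs

Subscripts on $U$ denote partial derivatives. With $\xi_i=\delta y_i$, the equations of motion and the variational equations are

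$$\dot p_i=-V_i'+f_i,\qquad f_i=-K\sum_{j=i\pm1}U_1(y_i,y_j),$$

$$\ddot\xi_i+V_i''\xi_i=g_i,\qquad g_i=-K\sum_{j=i\pm1}(U_{11}\xi_i+U_{12}\xi_j).\tag{6}$$

Let $F_t=\sup_{s\le t}\ln\|D\Phi^s\|$. Since $b\le a_i$, the Hessian of $H$ has norm at most $C(1+\mathcal H^*)$. Lemma 1(ii) and the invariance of $\mu$ therefore give, for any event $\mathcal E$,

$$\langle F_t1_{\mathcal E}\rangle\le Ct\,[\mu(\mathcal E)+K].\tag{7}$$

Subadditivity gives

$$\langle\Lambda(t')\rangle\le2\langle F_t\rangle/t\qquad(t\le t'\le\infty).\tag{8}$$

Now consider an orbit with $\mathcal H^*\le C_0$ at time zero. The words hot and cold will refer to that time. While $\mathcal H^*\le2C_0$, the momenta are bounded, $y_i\ge-C$, and the derivatives of $U$ of orders two to four are bounded. Moreover

$$|f_i|+|\dot e_i|+|\dot{\mathcal H}_i|\le CK^{1/2},\qquad|\dot f_i|\le CK .$$

These bounds consequently hold up to time $K^{-1/2}/L$. During that time cold sites keep $e_i\le(1-\gamma/2)D_i$, so their displacements are bounded, and hot sites keep $e_i\ge D_i/2$.

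We can also *truncate* (6). Suppose $w(0)$ is supported on site $j$, and set $\xi_i=0$ for $|i-j|>\ell$. The Dyson series of the full and truncated equations agree through order $\ell$. For $t\le K^{-0.34}$ their solutions thus differ by at most

$$2\sum_{k>\ell}\frac{(Ct)^k}{k!}\,\|w(0)\|\le K\|w(0)\| .\tag{9}$$

**Lemma 2.** Suppose the full or truncated system has at most one hot site, which we label $0$. Let $B$ be the maximum of $|\xi_j|+|\dot\xi_j|$ over the cold sites. For $0\le s\le t\le K^{-1/2}/L$,

$$B(t)\le C(1+t-s)\Big[B(s)+K\int_s^t|\xi_0|\Big].$$

The integral is absent if there is no hot site.

*Proof.* For a small constant force $f$, take Cartesian action-angle coordinates $z=\Psi_f(y,p)$ in the well of $V_j-fy$. They are smooth in $(y,p,f)$. In them the motion is $\dot z=\Omega(|z|^2,f)Jz$, where $J$ is a rotation by $\pi/2$.

Substituting $f=f_j(t)$ adds a smooth term proportional to $\dot f_j=O(K)$. Hence $v=D\Psi_f(\xi_j,\dot\xi_j)$ obeys

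$$\dot v=\Omega Jv+2\Omega'\,(z\cdot v)Jz+O(K|v|+|g_j|).$$

It follows that

$$\Big|\frac d{dt}(z\cdot v)\Big|\le CK(B+|\xi_0|),\qquad \frac d{dt}|v|\le C|z\cdot v|+CK(B+|\xi_0|).$$

Integrate both inequalities and maximize over $j$. The term $CKt(1+t)\sup B=o(\sup B)$ can be absorbed on the left. ∎

### D. A single hot base pair

Consider a hot site $0$ with cold neighbors, and drop its index. Then $|f|\le CK(1+|y|)$.

Rescale length, time and energy so that $V=\frac12(1-u)^2$, where $u=e^{-y}$. This multiplies $U$ by a positive constant and replaces $b$ by $b/a_0\le1/12$, which we again call $b$. The harmonic frequencies of the neighbors become $\Omega_j=a_j\sqrt{D_j}/(a_0\sqrt{D_0})<2.1$. The constant changes of scale affect none of the estimates below.

Put $E=p^2+(1-u)^2\ge\frac12$ and $h=(E-1)/2$. For $E<1$, let $\omega=\sqrt{1-E}$ and introduce the Morse angle $\vartheta$ (see, e.g., [13]) by

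$$e^y=\frac{1-\sqrt E\cos\vartheta}{\omega^2},\qquad p=\frac{\omega\sqrt E\sin\vartheta}{1-\sqrt E\cos\vartheta}.\tag{10}$$

The area element is $d\omega\,d\vartheta$, and

$$\partial_\vartheta y=\frac p\omega,\quad\partial_\vartheta p=-\frac{V'}\omega,\quad \partial_hy=\frac{1-u+E}{E\omega^2},\quad\partial_hp=\frac{(u-E)p}{E\omega^2}.\tag{11}$$

The equations of motion read

$$\dot h=fp,\qquad\dot\vartheta=\omega-f\,\frac{1-u+E}{E\omega}.\tag{12}$$

**Lemma 3.** Let $t\le K^{-0.34}$, and suppose $\omega=\omega_*\ge1/t$ at some instant of $[0,t]$. Put $d=\operatorname{dist}(\vartheta,2\pi\mathbb Z)/\omega_*$. Throughout $[0,t]$, both $\omega$ and $\dot\vartheta$ equal $\omega_*[1+O(KL^2t^2)]$, and

$$|f|\le CKL,\qquad u+p^2\le\frac C{(1+d)^2},\qquad\int_0^t\frac{ds}{1+d}\le CL\omega_*t .$$

*Proof.* As long as $\omega/\omega_*\in[\frac12,2]$, Eq. (10) gives $y\le CL$, and hence the bound on $f$. It also gives the bound on $u$, and $p^2\le2u$. By (12), $\dot\vartheta=\omega[1+O(KLt^2)]$, which yields the integral bound. So $h$ changes by at most $CKL^2\omega_*t\le CKL^2t^2\omega_*^2$, and $\omega/\omega_*$ cannot leave $[\frac12,2]$. ∎

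Let $\Delta=\delta h=p\dot\xi+V'\xi$ and $\varphi=\delta\vartheta$. In the situation of Lemma 3, Eq. (11) and the linearization of (12) give

$$\xi=\frac{p\varphi}\omega+O\Big(\frac{|\Delta|}{\omega^2}\Big),\qquad\dot\xi=-\frac{V'\varphi}\omega+O\Big(\frac{|p\Delta|}{\omega^2}\Big),\tag{13}$$

$$\Big|\dot\varphi+\frac\Delta\omega\Big|\le\frac{CKL}\omega\Big(|\xi|+B+\frac{|\Delta|}{\omega^2}\Big).\tag{14}$$

At every energy, $\dot\Delta=f\dot\xi+pg$. It is useful to remove the static part $f_{\rm s}=-2KU_1(y,0)$ of the force. The variable $Z=\Delta-f_{\rm s}\xi$ satisfies exactly

$$\dot Z=-K\sum_{j=\pm1}\Big\{[U_1(y,y_j)-U_1(y,0)]\dot\xi+[U_{11}(y,y_j)-U_{11}(y,0)]p\xi+U_{12}(y,y_j)p\xi_j\Big\}.\tag{15}$$

## III. Results

### A. The cube-root law

Let $t_\eta=K^{-1/3-3\eta}$. Besides (2), we consider the standard renormalization method [14] with a perturbed deviation vector. Let $A_k$ be the tangent map of the exact orbit from time $kt_\eta$ to $(k+1)t_\eta$, and let $\zeta_k$ be independent standard Gaussian vectors. Starting from any $v_0\ne0$, set

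$$v_{k+1}=A_k\Big(\frac{v_k}{\|v_k\|}+\sigma\zeta_k\Big),\qquad\chi_{\sigma,J}=\frac1{Jt_\eta}\sum_{k=1}^J\ln\|v_k\| .\tag{16}$$

For $\sigma=0$ this is the usual computation of the mLE.

**Theorem.** Assume (3), fix a sufficiently small $\eta>0$, and let $K\to0$. The following statements hold uniformly in the sequence.

(a) If $\mathcal N_2\le K^2$, then $\langle\Lambda(t)\rangle\le CK^{1/3}L^2$ for $K^{-1/3}\le t\le\infty$. In particular,
$$\langle\chi_1\rangle\le CK^{1/3}L^2 .$$

(b) If also $\mathcal N\le K^{-1/3+5\eta}$, then $\langle\Lambda(t)\rangle\le CK^{1/3+\eta}L$ for $K^{-1/3-\eta}\le t\le\infty$.

(c) If $\mathcal N\ge K^{-1/3-11\eta}$, then with probability tending to one the deviation vector grows by a factor at least $\exp(cLK^{-\eta})$ in time $t_\eta$. In particular,
$$\chi(t_\eta)\ge K^{1/3+2\eta}.$$

(d) Let $\mathcal N\ge K^{-1/3-11\eta}$ and $\exp(-K^{-\eta})\le\sigma\le1$. With probability tending to one, $\liminf_{J\to\infty}\chi_{\sigma,J}\ge K^{1/3+2\eta}$. If also $\mathcal N_2\le K^2$, the mean of $\limsup_{J\to\infty}\chi_{\sigma,J}$ is at most $CK^{1/3}L^2$.

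Since $\eta$ is arbitrarily small, the bounds match in the power of $K$, and the onset lies at $\mathcal N=K^{-1/3+o(1)}$. The use of a tiny noise to exclude cancellations over long times follows [15], where the orbit itself is perturbed.

### B. Upper bounds

**Proposition 1.** Let the initial state lie in $\mathcal R$. Then $F_t\le CL$ in each of the following situations:

(i) $t=t_0:=K^{-1/3}/L$;

(ii) $t=K^{-1/3-\eta}$, and no site starts with $0<\omega<K^{1/3-3\eta}$.

*Proof.* By (9) and $n\le K^{-\nu}$, it suffices to bound the growth in a truncated system by $K^{-C}$. Such a system has at most one hot site. If it has none, Lemma 2 applies directly.

Otherwise we divide $[0,t]$ into a bounded number of intervals and bound the growth on each by $K^{-C}$. On a given interval, a bar denotes the supremum of the absolute value. We write $w_*$ for any quantity bounded by $K^{-C}$ times $\|w\|$ at the left endpoint. Lemma 2 gives

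$$\bar B\le w_*+CKt^2\,\bar\xi,\qquad\text{where }Kt^2L^2\to0 .\tag{17}$$

*Case 1: $\omega=\omega_*\ge1/t$ at some instant.* We use the whole interval and Lemma 3. Let $M=\sup(|\varphi|/\omega+|\Delta|/\omega^2)$. By (13), $|\xi|\le CM$ and $|\dot\xi|\le CM/(1+d)$. Integrating $\dot\Delta=f\dot\xi+pg$ and using (17) gives

$$\bar\Delta\le w_*+CKL^2\omega_*t\,M .$$

Integrating (14) then gives

$$M\le w_*+C\,\frac{KL^2t^2}{\omega_*}\,M .$$

The last coefficient is $O(1/L)$ in situation (i) and $O(K^\eta L^2)$ in situation (ii). Hence $M\le w_*$.

*Case 2: $E>1-t^{-2}$ throughout.* Distinguish the wall $u\ge1$, the slope $2t^{-2}\le u\le1$, and the plateau $u\le2t^{-2}$. On the slope,

$$p^2=E-1+2u-u^2\ge u/2\ge t^{-2},$$

so every passage over it is monotone.

Consider a complete excursion on the plateau, of duration $s$ and maximal speed $P\ge1/t$. On it, $|\dot p|\le3t^{-2}+CKPt$. The velocity changes sign, so $P\le3st^{-2}+CKt^2P$, and therefore $s\ge t/4$. Thus each region is visited a bounded number of times.

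*Wall.* Here $|p|\ge\frac12$ for $u\le\frac32$, and $\dot p\ge\frac12$ for $u\ge\frac32$. Since $p$ is bounded, a visit lasts a bounded time and produces bounded growth.

*Plateau.* Here $|V''|\le Ct^{-2}$, so the homogeneous equation for $\xi$ has a propagator of size $O(t)$. Duhamel's formula gives $\bar\xi\le w_*+CKt^2(\bar\xi+\bar B)$. By (17), $\bar\xi\le w_*$, and (6) then bounds $\dot\xi$.

*Slope.* We have $|p|\ge\frac12$ for $u\ge\frac12$, while $\dot p<0$ for $u\le\frac12$. So a passage splits into at most two intervals on which $p_-\le|p|\le p_+$, where $(p_-,p_+)$ is $(1/t,K^{1/4})$ or $(K^{1/4},C)$. Each has length at most $CL/p_-$, and on each

$$\int|p|\le CL,\qquad\int(|\dot p|+p^2)\le CLp_+ .$$

Put $\tau=\xi/p$ and $W=p\dot\xi-\dot p\xi=Z-(f-f_{\rm s})\xi$. Then

$$\dot\tau=W/p^2,\qquad\dot\xi=\dot p\tau+W/p,\qquad|W-Z|\le CK|p\tau| .$$

By (15), $|\dot Z|\le CK(|\dot\xi|+|p\xi|+|p|B)$. Integration gives

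$$\bar W\le w_*+CKL\big(p_+\bar\tau+p_-^{-2}\bar W+\bar B\big),\qquad\bar\tau\le w_*+CLp_-^{-3}\bar W .$$

Absorb the term containing $p_-^{-2}\le t^2$, and apply (17) with $\bar\xi\le p_+\bar\tau$. This leaves

$$\bar\tau\le w_*+CKL^2p_+p_-^{-3}\,\bar\tau .$$

The coefficient is at most $CL^2\max(K^{1/4},K^{5/4}t^3)$, which tends to zero. Hence $\bar\tau+\bar W\le w_*$. ∎

*Proof of (a).* Proposition 1(i), (5) and (7) give $\langle F_{t_0}\rangle\le CL+Ct_0K^{0.45}$. Now apply (8). ∎

*Proof of (b).* Let $t=K^{-1/3-\eta}$, and let $\mathcal E\subset\mathcal R$ be the event that some site has $0<\omega<K^{1/3-3\eta}$. Such a site has cold neighbors, so its conditional partition function is at least $c/\beta$. The area element in (10) gives

$$\mu(\mathcal E)\le C\beta K^{1/3-3\eta}\mathcal N\le CLK^{2\eta}.$$

On $\mathcal R\setminus\mathcal E$ we use Proposition 1(ii). On $\mathcal E$ we cut $[0,t]$ into blocks of length $t_0$. A block that starts in $\mathcal R$ contributes at most $CL$. The other blocks, and the event $\mathcal R^c$, are controlled by (5), (7) and invariance. Therefore

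$$\langle F_t\rangle/t\le CL/t+CK^{1/3}L^2\mu(\mathcal E)+CK^{0.45}\le CK^{1/3+\eta}L,$$

and (8) completes the proof. ∎

For comparison, suppose $\mathcal N\le K^{6/5}$. Then all sites are cold with probability at least $1-K^{3/5}$. Lemma 2 at time $K^{-1/2}/L$, with (7) and (8), recovers the expected resonance scale $\langle\chi_1\rangle\le CK^{1/2}L^2$.

### C. Deviation vectors at an opening

The Morse separatrix is $y_\circ(s)=\ln[(1+s^2)/2]$. The effect on it of a neighbor with frequency $\Omega$ is measured by the Melnikov-type integral

$$A(\Omega)=\int_{-\infty}^\infty\frac{d^2}{ds^2}\big[U_2(y_\circ(s),0)\big]\cos\Omega s\,ds.\tag{18}$$

**Lemma 4.** For $\rho=2$, $0<b\le1/12$ and $0<\Omega\le2.1$, we have $A(\Omega)\ne0$.

*Proof.* Up to a positive factor, $U_2(y,0)=-\psi(y)$, where $\psi(y)=y+\rho e^{-by}(y+by^2/2)$.

Replace the cosine by $e^{i\Omega s}$, deform the contour around the cut $[i,i\infty)$, and integrate by parts twice. The singularity at $s=i$ is then integrable, and we obtain

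$$A=-2\Omega^2\int_1^\infty e^{-\Omega q}\operatorname{Im}\psi(x+i\pi)\,dq,\qquad x=\ln\frac{q^2-1}2 .\tag{19}$$

Now $\operatorname{Im}\psi(x+i\pi)=\int_0^\pi\operatorname{Re}\psi'(x+iv)\,dv$, and $\psi'(y)=1+\rho e^{-by}(1-b^2y^2/2)$. Since $\cos b\pi\ge b^2\pi^2/2$,

$$\operatorname{Re}\psi'(x+iv)\ge1-b^2x^2e^{-bx}\qquad(0\le v\le\pi).$$

For $x\ge0$ the subtracted term is at most $4e^{-2}<0.55$. For $x<0$ we use $dq\le e^xdx$, which bounds its integral against $e^{-\Omega q}dq$ by $2b^2(1-b)^{-3}e^{-\Omega}<0.02\,e^{-\Omega}$. So the integral in (19) exceeds $\pi e^{-\Omega}(0.45/\Omega-0.02)>0$. ∎

Set

$$r=K^{2\eta},\qquad\omega_\circ=K^{1/3}r,\qquad R=K^{-1/9},\qquad t=t_\eta,$$

so that $\omega_\circ t=r^{-1/2}$.

Call a site *primed* if $\omega_\circ\le\omega\le2\omega_\circ$ and $\pi/2\le\vartheta\le\pi$, its two neighbors have $e_j\le r^2$, and its second neighbors are cold. Its *closings* are the successive times $t_l$ at which $\vartheta\in2\pi\mathbb Z$. Put

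$$\Gamma=A(\Omega_1)y_1+A(\Omega_{-1})y_{-1}.$$

A closing is *critical* if $|\Gamma(t_l)|\le r^{7/4}$.

**Proposition 2.** Suppose that initially $\mathcal H^*\le C_0$, site $0$ is primed, and all other sites within distance $2\ell$ are cold. If no closing in $[0,2t]$ is critical, then $\ln\|D\Phi^t\|\ge cLK^{-\eta}$.

*Proof.* We work on $[0,2t]$ in the system truncated around site $0$. Lemma 3 applies with $\omega_*=\omega(0)$, so the closings are $(2\pi+o(1))/\omega_*$ apart. The neighbors feel forces $O(KL)$, so $\sqrt{e_j}$ changes by $O(KLt)=o(r)$. Thus $e_j\le2r^2$ throughout, and

$$\ddot y_j+\Omega_j^2y_j=O(r^2).\tag{20}$$

*Step 1: reduction to two variables.* Define

$$X=\varphi/\omega_*,\qquad Y=Z/\omega_*^3,\qquad M(s)=\sup_{[0,s]}(|X|+|Y|).$$

Take the deviation vector supported on site $0$ with $X(0)=1$ and $Y(0)=0$.

Write $\varepsilon$ for any quantity that is $O(K^{1/3-C_1\eta})$ with a numerical constant $C_1$. Examples are $\omega_*$, $KL/\omega_*^2$ and $KL^2t^2$. A product of two such quantities has the form $\varepsilon\omega_*$, and $\omega_*\le C/(1+d)$.

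From $\Delta=Z+f_{\rm s}\xi$, Eq. (13) and Lemma 2, we get $\Delta/\omega^2=\varepsilon M$ and $B=\varepsilon M$. Hence

$$\xi=pX+\varepsilon M,\qquad\dot\xi=-V'X+\frac{\varepsilon M}{1+d},\qquad\Delta=\omega_*^3Y+O(KL)(|p|+\varepsilon)M .$$

Substitute these into (14) and (15), and expand in $y_j=O(r)$. This gives

$$\dot X=-\omega_*Y+\frac{\varepsilon M}{1+d},\qquad\dot Y=kX+\frac{\varepsilon M}{1+d},\tag{21}$$

where

$$k=-\frac K{\omega_*^3}\Big[(y_1+y_{-1})\,G+O\Big(\frac{r^2}{(1+d)^2}\Big)\Big],\qquad G=U_{112}(y,0)p^2-U_{12}(y,0)V'(y).$$

Since $K/\omega_*^3\asymp r^{-3}$, we have $|k|\le Cr^{-2}(1+d)^{-2}$. The error terms in (21) integrate to $\varepsilon M$ over a period.

*Step 2: the kick at a closing.* The variable $x=e^y$ satisfies exactly $\ddot x=1+(2h+f)x$. The coefficient $2h+f$ is negative and $O(\omega_*^2)$. At a closing, $x=\frac12+O(\omega_*^2)$ and $\dot x=0$. Integrating twice gives

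$$(y,p)(t_l+s)=(y_\circ,\dot y_\circ)(s)+O(\omega_*^2R^2)\qquad(|s|\le R).$$

On the separatrix, $G$ equals the second derivative in (18), which is even and $O((1+s^2)^{-1})$. By (20),

$$y_j(t_l+s)=y_j(t_l)\cos\Omega_js+\Omega_j^{-1}\dot y_j(t_l)\sin\Omega_js+O(r^2|s|).$$

The sine terms integrate to zero by parity. The remaining errors are $O(r^2L+r/R+r\omega_*^2R^3)=O(r^2L)$. Therefore

$$\kappa_l:=\int_{t_l-R}^{t_l+R}k\,ds=-\frac K{\omega_*^3}\big[\Gamma(t_l)+O(r^2L)\big].$$

At a noncritical closing, $cr^{-5/4}\le|\kappa_l|\le Cr^{-2}$.

*Step 3: iteration.* Let $s_l=t_l-R$ and $X_l=X(s_l)$. We prove by induction that

$$|Y(s_l)|\le|X_l|,\qquad M(s_l)\le|X_l|/r.\tag{22}$$

On $[0,s_1]$ we have $\int|k|\le Cr^{-2}/R=o(1)$. So (21) gives $X=1+o(1)$ and $Y=o(1)$, which starts the induction.

Assume (22). On $[s_l,t_l+R]$ we have $\int|k|\le Cr^{-2}$ and $\omega_*R\le CK^{2/9}$. For small $\eta$, Eq. (21) then gives successively

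$$M\le Cr^{-2}|X_l|,\qquad|X-X_l|\le r^2|X_l|,\qquad Y(t_l+R)=[\kappa_l+O(1)]X_l .$$

On $[t_l+R,s_{l+1}]$ we again have $\int|k|\le Cr^{-2}/R$. Hence $M\le Cr^{-2}|X_l|$ continues to hold, and $Y$ changes by $o(|X_l|)$. Integrating the first equation of (21),

$$X_{l+1}=-[2\pi+o(1)]\,\kappa_lX_l .$$

This proves (22) for $l+1$, because $M(s_{l+1})\le Cr^{-3/4}|X_{l+1}|$. It also shows that $|X_{l+1}|\ge|X_l|/r$, and that $|X|+|Y|\ge|X_l|/2$ throughout $[s_l,s_{l+1}]$.

At least $cK^{-\eta}$ steps are completed by time $t$. The linear maps between $(X,Y)$ and $(\xi,\dot\xi)$ have norms at most $K^{-C}$, and (9) removes the truncation. ∎

At each closing, $|\dot\xi|\ge cr^2M$ and $\ell B^2=o(r^4M^2)$. So the deviation vector constructed above has a fraction $1-o(1)$ of its squared norm on the primed pair. This is consistent with the concentration of deviation vectors near openings seen in [4].

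### D. Lower bounds in equilibrium

*Proof of (c).* Among the sites $3\le i\le n-2$, choose a residue class $S$ modulo 4 that carries at least $\mathcal N/5$ of the sum (4). Conditionally on the sites outside the triples centered on $S$, these triples are independent.

Suppose $i\pm2$ are cold. On the primed set the stacking energies of the triple are $O(KL^2)$. By Lemma 1(iii), site $i$ is then primed with conditional probability of exact order

$$Q_i=\beta^3\omega_\circ r^4e^{-\beta D_i}.$$

The hypothesis on $\mathcal N$ gives $Q:=\sum_{i\in S}Q_i\ge cK^{-\eta}\to\infty$.

By Lemma 1(i) and Markov's inequality, the sites with a hot second neighbor carry $o(Q)$ of this sum, with probability tending to one. Chebyshev's inequality then shows that $S$ contains at least $cQ$ primed sites, with probability tending to one.

Given $\mathcal H^*\le C_0$, a primed site can violate the hypotheses of Proposition 2 in two ways.

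First, there may be another hot site within distance $2\ell$. Conditioning on the sites outside the triple, the probability that $i$ is primed and this happens is at most $CQ_i\ell K^{2/5}=o(Q_i)$.

Second, there may be no such site, but a critical closing in $[0,2t]$. Since $|\dot\Gamma|\le Cr$, the orbit then spends a time at least $r$ in the set $\mathcal C_i$ defined by

$$\tfrac12\omega_\circ\le\omega\le3\omega_\circ,\qquad\operatorname{dist}(\vartheta,2\pi\mathbb Z)\le Cr\omega_\circ,$$
$$e_{i\pm1}\le2r^2,\qquad|y_{i\pm2}|\le C,\qquad|\Gamma|\le2r^{7/4}.$$

By Lemma 4, the last condition confines $y_{i+1}$ to an interval of length $Cr^{7/4}$ once $y_{i-1}$ is given. Lemma 1(iii) gives $\mu(\mathcal C_i)\le CQ_i\cdot r\omega_\circ\cdot r^{3/4}$. By invariance of $\mu$, this second failure has probability at most

$$\frac{3t}r\,\mu(\mathcal C_i)\le CQ_ir^{1/4}=o(Q_i).$$

The expected number of failing primed sites is thus $o(Q)$. With probability tending to one, some primed site does not fail, and then

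$$\ln\|D\Phi^t\|\ge cLK^{-\eta}.\tag{23}$$

The most expanded unit vector of $D\Phi^t$ has a coordinate of size at least $(2n)^{-1/2}$. Its scalar product with $w(0)$ therefore exceeds $K(2n)^{-1/2}$ in absolute value with probability at least $1-K$. Since $\|w(0)\|\le(2n)^{1/2}$, passing from $\Lambda$ to $\chi$ costs only $O(L)$ in (23). ∎

*Proof of (d).* Project the vector in parentheses in (16) on the most expanded direction of $A_k$. Given the orbit and the earlier noise, this projection is Gaussian with variance $\sigma^2$. Hence

$$\ln\|v_{k+1}\|\ge\ln\|A_k\|-\ln(1/\sigma)-\Theta_k,$$

where $\Theta_k\ge0$ exceeds $x$ with conditional probability at most $e^{-x}$. By the strong law for martingale differences, the limit superior of the averages of the $\Theta_k$ is at most one.

The set (23) has measure tending to one. By Birkhoff's theorem, with probability tending to one the orbit visits it at a fraction at least $1/2$ of the times $kt_\eta$. At the other times $\ln\|A_k\|\ge0$. Thus

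$$\liminf_{J\to\infty}\chi_{\sigma,J}\ge\frac{cLK^{-\eta}/2-K^{-\eta}-1}{t_\eta}\ge K^{1/3+2\eta}.$$

For the upper bound, use $\|v_{k+1}\|\le\|A_k\|(1+\|\zeta_k\|)$ and part (a). The mean of $\ln(1+\|\zeta_k\|)$ is $O(L)$. ∎

### E. Effect of composition and alternation index

Take $n=\lfloor K^{-\nu}\rfloor$ with $\nu\ge8$, and $k_BT=\theta/L$. Let the AT percentage $P_{AT}$ be either zero or bounded away from zero. Define

$$\theta_{AT}=\frac{D_{AT}}{\nu-1/3}\;<\;\theta_{GC}=\frac{D_{GC}}{\nu-1/3}\;<\;\theta_2=\frac{2D_{AT}}{\nu+2}.$$

For fixed $0<\theta\le\theta_2$, condition (3) holds, possibly with a larger exponent, and $\mathcal N_2\le K^2$. Also $\mathcal N\asymp K^{D/\theta-\nu}$, where $D=D_{AT}$ if $P_{AT}>0$ and $D=D_{GC}$ otherwise. The Theorem gives three regimes.

**Corollary.**

1. For $\theta<\theta_{AT}$, every sequence has $\langle\chi_1\rangle\le K^{1/3+c}$ for some $c>0$ depending on $\theta$.
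2. For $\theta_{AT}<\theta<\theta_{GC}$, every sequence with $P_{AT}>0$ obeys the cube-root law (a), (c), (d). The pure GC chain still has $\langle\chi_1\rangle\le K^{1/3+c}$.
3. For $\theta_{GC}<\theta\le\theta_2$, every sequence obeys the cube-root law.

In the second regime the two kinds of chain can be compared at the same time $t_\eta$. Part (c) gives $\chi(t_\eta)\ge K^{1/3+2\eta}$ when AT pairs are present. Part (b), with $3\eta$ in place of $\eta$, gives $\langle\Lambda(t_\eta)\rangle\le CK^{1/3+3\eta}L$ for the GC chain. The two are separated by a diverging factor. The second and third regimes are asymptotic counterparts of the low and intermediate energy regions of [4].

The sums (4) do not depend on the order of the base pairs. So the alternation index of [4], which counts the AT/GC interfaces, changes neither the power $1/3$ nor the onset temperatures.

The order does enter the multipliers $\kappa_l$. For harmonic stacking, (19) gives $A=-2\pi\Omega e^{-\Omega}$. At equal neighbor energy, an AT pair is then kicked about $e^{1.01}\approx2.7$ times harder by an AT neighbor than by a GC neighbor. This has the sign of the effect seen in [4], where well-mixed chains are less chaotic, but we do not prove the corresponding inequality for the mLE.

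## IV. Conclusions

We have shown that, at weak stacking and low temperature, the instability of the heterogeneous PBD chain is governed by nearly dissociated base pairs. They raise the rate from the resonance scale $K^{1/2}$ to $K^{1/3}$. For an arbitrary sequence, this rate sets in when

$$\sum_ie^{-D_i/k_BT}=K^{-1/3+o(1)}.$$

This gives a proof, for typical equilibrium states, of an AT-dominated regime followed by a regime whose leading power is independent of the composition.

The results have two limitations. First, they are asymptotic in $K$ and concern long chains with isolated openings. They do not give numerical values for $n=100$ at the fitted stacking constant, and they do not cover the slight GC excess near melting.

Second, the upper bounds hold for the exact infinite-time mLE, whereas the lower bounds hold at time $t_\eta$, or at infinite time with the perturbation (16). We have not proved that $\chi_1>0$ for $\sigma=0$. This requires control of the critical closings for all time, the same difficulty as in Sinai's problem for the standard map. A solution of that problem at large parameter was recently announced [16], but it concerns the exact sine map and does not apply to the chain.
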